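\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title[Sharp uniqueness threshold for rapidly rotating convection]
{The sharp uniqueness threshold for a rapidly rotating convection model in the limit of infinite Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rayleigh--B\'enard convection, rapid rotation, infinite Prandtl number, weak solutions, global well-posedness, non-uniqueness}
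\subjclass[2020]{35A01, 35A02, 35Q35}

\begin{abstract}
We study a three-dimensional model of rapidly rotating convection in tall columns at infinite Prandtl number, with the thermal diffusion weakened to $(-\Delta_h)^\alpha$ or removed ($\alpha=0$). Global weak solutions exist for all $L^2$ data and satisfy the energy equality. For $p\ge2$, we prove that they are unique for all $L^p$ data if and only if $p(1+2\alpha)\ge5$. Thus the model is well-posed in the energy space exactly when $\alpha\ge3/4$, and without diffusion the threshold is $L^5$. The counterexamples involve no external force.
\end{abstract}
\maketitle

\section{Introduction}

Rapid rotation organizes a convecting fluid into tall, thin columns. Sprague, Julien, Knobloch and Werne \cite{SJKW} derived a reduced model for this regime from the Boussinesq equations. At infinite Prandtl number its momentum equations are linear and contain no time derivative, so the temperature determines the velocity at each instant. We consider this model with a thermal diffusion of general order:
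\begin{align}
&\psi_z=\mathrm{Ra}\,\theta'+\Delta_hw,\qquad -w_z=\Delta_h^2\psi,\qquad \bu=\nabla_h^\perp\psi,\label{m1}\\
&\theta'_t+\bu\cdot\nabla_h\theta'+w\,\overline\theta_z+\kappa\Lambda^{2\alpha}\theta'=0,\qquad
(\overline{\theta'w})_z=\overline\theta_{zz}.\label{m2}
\end{align}
The unknowns are periodic in $(x,z)\in\Omega=[-\pi L,\pi L]^2\times[-\pi,\pi]$, where $x=(x_1,x_2)$ is the horizontal variable. Here $\nabla_h^\perp=(-\partial_2,\partial_1)$, $\Lambda=(-\Delta_h)^{1/2}$, and a bar denotes the horizontal mean. The horizontal velocity $\bu$, its stream function $\psi$, the vertical velocity $w$ and the temperature fluctuation $\theta'$ have zero horizontal mean. The mean temperature is $\overline\theta$, and $\mathrm{Ra}>0$ is the Rayleigh number. Throughout the paper,
\[
\text{either}\quad \kappa>0,\ \ 0<\alpha\le1,\qquad\text{or}\quad \kappa=\alpha=0 .
\]

For $\kappa=\alpha=1$, Cao, Guo and Titi \cite{CGT1} proved the global well-posedness of weak solutions with $L^2$ data and of strong solutions with $H^1$ data. In \cite{CGT2} they treated $\kappa=0$. There they obtained existence and uniqueness for $\theta_0'\in L^6$. Assuming also $\nabla_h\theta_0'\in L^3$, they obtained continuous dependence and the vanishing diffusivity limit. This leaves open how much diffusion the $L^2$ theory needs, and how much integrability is needed without diffusion.

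We answer both questions. Apart from the term $w\overline\theta_z$, the system is invariant under
$\theta'\mapsto\ell^{1+2\alpha}\theta'(\ell x,\ell^3z,\ell^{2\alpha}t)$, which preserves the $L^p$ norm for $p$ equal to
\[
p_\alpha=\frac5{1+2\alpha}.
\]
Within the range $p\ge2$, we prove uniqueness for $p\ge p_\alpha$, endpoint included, and we disprove it for $p<p_\alpha$. We do not address data outside $L^2$, nor the open problem of global regularity at finite Prandtl number (see \cite{CGT0}).

The uniqueness proof uses a negative Sobolev norm, as in Yudovich \cite{Yu} and \cite{CGT2}. A comparable endpoint result for the transport--Stokes system is due to Mecherbet and Sueur \cite{MS}.

For $0<\alpha<3/4$, non-uniqueness comes from an unstable self-similar solution. This is the scenario of Jia and \v Sver\'ak \cite{JS}. We pass from a steady instability to a self-similar one by increasing the amplitude, following Vishik \cite{Vi} and Albritton, Bru\'e and Colombo \cite{ABC}. Unlike in those two works, no force is needed, because the present model has a large family of exact radial self-similar solutions.

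For $\alpha=0$ we nest infinitely many unstable columns, each of which sets off the next larger one. This cascade scheme was recently used for the unforced two-dimensional Euler equations by Coiculescu \cite{Co}, Choi \cite{Ch}, and Hou, Qin, Song and Zhang \cite{HQSZ}. We use no result from these papers. The scheme requires a column with special spectral properties, which we construct for the anisotropic velocity law \eqref{m1}.

Section \ref{s2} states the results, and section \ref{s3} collects auxiliary facts. Existence and uniqueness are proved in section \ref{s4}. Sections \ref{s5} and \ref{s6} contain the counterexamples with and without diffusion.

\section{Main results}\label{s2}

From now on all gradients are horizontal, and we write $\nabla$ for $\nabla_h$. We take $\theta=\mathrm{Ra}\,\theta'$ as the unknown and denote by $m$ the mean temperature gradient multiplied by $\mathrm{Ra}$. System \eqref{m1}--\eqref{m2} becomes
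\begin{equation}\label{eq}
\theta_t+\nabla\cdot(\bu\theta)+wm+\kappa\Lambda^{2\alpha}\theta=0,\qquad
m=\overline{\theta w}-\frac1{2\pi}\int_{-\pi}^\pi\overline{\theta w}\,dz .
\end{equation}
Here $\bu=\bu[\theta]=\nabla^\perp\psi$ and $w=w[\theta]$ have zero horizontal mean. At horizontal frequency $k\ne0$ and vertical frequency $\xi$ they are given by
\begin{equation}\label{mult}
\hat\psi=\frac{-i\xi}{\xi^2+|k|^6}\,\hat\theta,\qquad \hat w=\frac{|k|^4}{\xi^2+|k|^6}\,\hat\theta .
\end{equation}
The horizontal mean of $\theta$ is conserved and has no effect on $\bu$, $w$ or $m$. It can always be subtracted, so we do not require it to vanish.

\subsection{Weak solutions}

\begin{definition}
A \emph{weak solution} on $[0,T]$ is a weakly continuous map $\theta\colon[0,T]\to L^2(\Omega)$ which satisfies \eqref{eq} in the sense of distributions.
\end{definition}

\begin{theorem}[Global existence]\label{T1}
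Let $\theta_0\in L^2(\Omega)$ and $T>0$. There is a weak solution on $[0,T]$ with $\theta(0)=\theta_0$. Every such solution belongs to $C([0,T];L^2(\Omega))$ and satisfies
\begin{equation}\label{EE}
\tfrac12\|\theta(t)\|_2^2+\int_0^t\big(\kappa\|\Lambda^\alpha\theta\|_2^2+\|m\|_2^2\big)\,ds=\tfrac12\|\theta_0\|_2^2 .
\end{equation}
If $\theta_0\in L^p(\Omega)$ with $2\le p\le\infty$, then $\|\theta(t)\|_p\le C(T,\|\theta_0\|_p)$.
\end{theorem}

\begin{theorem}[Global well-posedness]\label{T2}
Let $\theta_0\in L^p(\Omega)$ with $p=\max\{2,p_\alpha\}$. Then the weak solution $\theta$ is unique. If $\theta_n$ are weak solutions with $\theta_n(0)\to\theta_0$ in $L^2(\Omega)$, then $\theta_n\to\theta$ in $C([0,T];L^2(\Omega))$. When $\kappa=0$, this remains true if $\theta_n$ solves \eqref{eq} with the diffusion $\kappa_n\Lambda^2$ and $\kappa_n\to0$.
\end{theorem}

\subsection{Sharpness}

\begin{theorem}[Non-uniqueness]\label{T3}
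Let $0\le\alpha<3/4$ and $T>0$. There is a function $\theta_0$ of zero horizontal mean, belonging to $L^p(\Omega)$ for every $p<p_\alpha$, which is the initial value of uncountably many weak solutions on $[0,T]$.
\end{theorem}

By Theorem \ref{T1}, all these solutions satisfy \eqref{EE} and are bounded in $L^p(\Omega)$ for every $p<p_\alpha$.

\section{Preliminaries}\label{s3}

Let $(r,\varphi)$ be the polar coordinates of $x$. Put $\varrho=|x|+|z|^{1/3}$ and $\langle z\rangle=(1+z^2)^{1/2}$. The set $\{\varrho\le s\}$ has volume $cs^5$. In $L^a_zX$, the space $X$ refers to the horizontal variable.

\subsection{The velocity field}
On $\R^3$, the operators that give $\psi$, $\bu$ and $w$ are convolutions with
\[
\mathcal P(\cdot,z)=\tfrac12\operatorname{sgn}(z)\,e^{-|z|\Lambda^3}\delta_0,\qquad \cK=\nabla^\perp\mathcal P,\qquad
\mathcal W(\cdot,z)=\tfrac12\Lambda e^{-|z|\Lambda^3}\delta_0 .
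\]
We write $\bv[f]=\cK*f$ to distinguish this velocity from the periodic one. The kernel $\cK$ is odd in $x$ and odd in $z$, and $x\cdot\cK=0$.

The $j$-th derivatives of $e^{-\Lambda^3}\delta_0$ and of $\Lambda^3e^{-\Lambda^3}\delta_0$ are $O(\langle x\rangle^{-5-j})$, and $\Lambda e^{-\Lambda^3}\delta_0=O(\langle x\rangle^{-3})$. By scaling, $\nabla^j\mathcal P$ is continuous away from the origin, and
\begin{equation}\label{ker}
|\nabla^j\mathcal P|\le C\varrho^{-2-j},\qquad|\partial_z\nabla^j\mathcal P|\le C\varrho^{-5-j},\qquad|\mathcal W|\le C\varrho^{-3}.
\end{equation}
On $\frac32\Omega$, the periodic kernels differ from $\cK$ by a Lipschitz function and from $\mathcal W$ by a bounded function. Indeed, the horizontal translates are summable by \eqref{ker}. Their sum contains only frequencies $|k|\ge1/L$, so it decays exponentially in $z$ and can be periodized vertically. It follows that $\|w[f]\|_\infty\le C\|f\|_4$. It also follows that, for bounded $f$, the functions $\bu[f]$ and $\nabla\bu[f]$ are continuous, with
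\begin{equation}\label{lip}
|\bu[f]|+|\nabla\bu[f]|+\frac{|\bu[f](x,z)-\bu[f](x,z')|}{|z-z'|^{1/3}}\le C\|f\|_\infty .
\end{equation}
The same holds for $\bv[f]$ when $f$ is supported in a fixed compact set.

\begin{lemma}
Let $2\le p\le\infty$, $\frac1a=\frac12-\frac1p$, and let $\Delta_j$ be the horizontal Littlewood--Paley blocks. Then, on $\Omega$,
\begin{align}
\|(\bu,w)[f]\|_{L^a_zH^{s+2-3/p}}&\le C\|f\|_{L^2_zH^s},\label{A}\\
\|\Delta_j(\bu,w)[f]\|_{L^\infty_zL^p}&\le C2^{j(3/p-2)}\|f\|_p.\label{B}
\end{align}
\end{lemma}

\begin{proof}
At frequency $k$, the operators are convolutions in $z$ with kernels bounded by $C|k|e^{-|k|^3|z|}$. The $L^{p'}$ norm of this function is at most $C|k|^{3/p-2}$. Young's and Minkowski's inequalities give \eqref{A}. For \eqref{B}, use the bound $Ce^{-c2^{3j}|z|}$ for $\Delta_je^{-|z|\Lambda^3}$ on $L^p$, and H\"older's inequality in $z$.
\end{proof}

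In particular, since $H^{1/2}\subset L^4$ in two dimensions,
\begin{equation}\label{mb}
\|(\bu,w)\|_{L^\infty_zL^4}\le C\|\theta\|_2,\qquad |m(z)|\le C\|\theta\|_2\big(\|\theta(\cdot,z)\|_{L^2}+\|\theta\|_2\big).
\end{equation}

\subsection{The linear equation}

\begin{lemma}\label{lin}
Let $V$ be a horizontal divergence-free field with $V,\nabla V\in L^\infty(0,T;L^2(\Omega))$. Let $f_0\in L^2$ and $h\in L^1(0,T;L^2)$. The problem
\[
f_t+\nabla\cdot(Vf)+\kappa\Lambda^{2\alpha}f=h,\qquad f(0)=f_0,
\]
has exactly one solution that is weakly continuous in $L^2$. This solution is strongly continuous, satisfies the energy equality, and obeys
\begin{equation}\label{Lp}
\|f(t)\|_p\le\|f_0\|_p+\int_0^t\|h\|_p\,ds,\qquad 2\le p\le\infty.
\end{equation}
If $\nabla V$ is bounded and $V$ vanishes at $x=0$, then existence, uniqueness, continuity and \eqref{Lp} also hold in $L^p(\R^3)$, $2\le p<\infty$.
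\end{lemma}

\begin{proof}
Smooth approximation gives a solution satisfying \eqref{Lp}. The horizontal mollification of any solution solves the equation up to a commutator. This commutator tends to zero in $L^1$, by \cite[Lemma II.1]{DL} applied in each horizontal plane. The $L^1$ estimate for the mollified equation then gives uniqueness. If $f_0$ and $h$ are bounded, so is $f$, and the commutator tends to zero in $L^2$. This gives continuity and the energy equality, which extend to general data by linearity and density. On $\R^3$ the commutator tends to zero in $L^p$, and the argument is the same.
\end{proof}

\subsection{Radial profiles}
Let $G=G(r,z)$ on $\R^3$, and write $\nabla G=-b\,x$. The field $U=\bv[G]$ is \emph{azimuthal}, that is, $U=\Gamma(r,z)x^\perp$. Hence $U\cdot\nabla G=0$. The linearization of the transport term at $G$ is
\[
\cL f=-\Gamma\partial_\varphi f+b\,x\cdot\bv[f].
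\]
We say that $f$ has \emph{mode} $j$ if $e^{ij\varphi}f$ is independent of $\varphi$. Let $A$ be the operator that acts at vertical frequency $\xi$ as $A(\xi)=\xi(\xi^2+\Lambda^6)^{-1}$. Its kernel is $i\mathcal P$. By \eqref{mult},
\begin{equation}\label{Lj}
\cL=j(i\Gamma+bA)\ \text{ on mode }j,\qquad\Gamma x=iA(bx).
\end{equation}
On a nonzero mode, $\mathcal P(x-y,z)$ may be replaced by $\mathcal P(x-y,z)-\mathcal P(0,z)$. So, on such a mode, we have the Hilbert--Schmidt bound
\begin{equation}\label{HS}
\|1_{r\le R}\,e^{-|z|\Lambda^3}1_{r\le R}\|_{HS}\le C_R\min\{|z|^{-1/3},|z|^{-4/3}\}.
\end{equation}
For $b=b(r)\ge0$ and $\xi>0$, the min-max values of $\sqrt b\,A(\xi)\sqrt b$ on each mode are those of
\[
Q(b,\xi,\psi)=\frac{\xi\int b|\psi|^2}{\xi^2\|\psi\|_2^2+\|\Lambda^3\psi\|_2^2},\qquad\psi\in H^3(\R^2).
\]

\begin{lemma}\label{hardy}
Let $\psi$ have mode $j$. Suppose that $j\ge2$, or that $j=1$ and $\nabla\psi(0)=0$. Then $jQ(r^{-3},\xi,\psi)\le1/6$. In particular, $j\|r^{-3/2}Ar^{-3/2}\|\le1/6$ on every mode $j\ge2$ of $L^2(\R^3)$.
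\end{lemma}

\begin{proof}
We may assume that $\psi$ is a Schwartz function. Plancherel's theorem in the variable $\log r$, together with $|(s+i\tau)^2-j^2|\ge|s^2-j^2|$, gives
\[
|s^2-j^2|\,\|r^{-s-1}\psi\|_2\le\|r^{1-s}\Delta\psi\|_2\qquad\text{if }\psi=O(r^{s+1}).
\]
Also $j\|\psi/r\|_2\le\|\nabla\psi\|_2$. For $j\ge2$ we take $s=1$ and obtain
\[
\int r^{-3}|\psi|^2\le\frac{\|\nabla\psi\|_2\|\Delta\psi\|_2}{j(j^2-1)}\le\frac{\|\psi\|_2\|\Lambda^3\psi\|_2}{3j}.
\]
For $j=1$ we have $\psi=O(r^3)$, and $s=2$ gives $3\|r^{-3}\psi\|_2\le\|r^{-1}\Delta\psi\|_2\le\|\Lambda^3\psi\|_2$. This yields the same final bound. The denominator of $Q$ is at least $2\xi\|\psi\|_2\|\Lambda^3\psi\|_2$.
\end{proof}

We use two standard facts of spectral theory.
\begin{itemize}
\item[(S1)] Let $\mathcal M$ be a compact perturbation of the generator of a contraction semigroup, and let $\nu>0$. The spectrum of $\mathcal M$ in $\re\lambda\ge\nu$ consists of finitely many eigenvalues of finite multiplicity. If $P$ is their spectral projection, then $\|e^{\tau\mathcal M}(I-P)\|\le Ce^{\nu'\tau}$ for some $\nu'<\nu$. See \cite[IV.2.12, V.3.1]{EN}.
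\item[(S2)] Consider an analytic Fredholm family which is invertible on a contour. The number of points inside the contour where it is not invertible, counted with multiplicity, is unchanged by analytic perturbations of small norm. See \cite{GS}.
\end{itemize}

\section{Weak solutions}\label{s4}

\subsection{Existence of weak solutions}
We prove Theorem \ref{T1}.

\subsubsection{Galerkin approximation and passage to the limit}\label{comp}
Since $\int_\Omega wm\theta=\|m\|_2^2$, the Fourier--Galerkin approximations $\theta_n$ satisfy \eqref{EE} and are global. By \eqref{mb}, $\partial_t\theta_n$ is bounded in $H^{-3}(\Omega)$. Thus a subsequence converges weakly in $L^2$, uniformly in $t$, to some $\theta$.

The symbols of $\bu[\cdot]$ and $w[\cdot]$ vanish at infinity, so $(\bu_n,w_n)\to(\bu,w)$ strongly in $L^2$ at each time. As $m_n$ is bounded in $L^2$, it converges weakly to $m$. Each nonlinear term is now a product of a strongly and a weakly convergent factor, so $\theta$ is a weak solution. The same compactness argument applies to any sequence of weak solutions that is bounded in $L^\infty(0,T;L^2)$.

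\subsubsection{Energy identity and $L^p$ bounds}
Let $\theta$ be any weak solution. Lemma \ref{lin} with $V=\bu$ and $h=-wm$ gives continuity and \eqref{EE}. For a bounded function $\zeta(z)$, apply \eqref{Lp} in $L^2$ to $\zeta\theta$. By \eqref{mb} and Gr\"onwall's inequality,
\[
\|\zeta\theta(t)\|_2\le C(\|\zeta\theta_0\|_2+\|\zeta\|_2).
\]
Since $\zeta$ is arbitrary, $\|\theta(\cdot,z,t)\|_{L^2}\le C(\|\theta_0(\cdot,z)\|_{L^2}+1)$ for a.e.\ $z$.

Let $\theta_0\in L^p$. By \eqref{mb}, $m$ is bounded in $L^p$ and $wm$ is bounded in $L^{\min\{p,4\}}$. By \eqref{Lp}, $\theta$ is bounded in the latter space. If $p>4$, it follows that $w$ is bounded, so $wm$ and $\theta$ are bounded in $L^p$. \qed

\subsection{Uniqueness and continuous dependence on initial data}
We prove Theorem \ref{T2}. Put $\sigma=\min\{\alpha,3/4\}$, so that $1+2\sigma=5/p$ and $0<2/p-\sigma<1$. Let $\theta_1,\theta_2$ be solutions with the same datum. Their difference $f$ has zero horizontal mean. Set
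\[
g=\nabla\Lambda^{-2}f,\qquad y=\|g\|_2^2,\qquad X=\|\Lambda^\sigma g\|_2 .
\]
By \eqref{mb}, $f_t$ is bounded in $L^2_zH^{-2}$, so we may pair it with $\Lambda^{-2}f$. After an integration by parts in each plane,
\[
\tfrac12y'+\kappa\|\Lambda^\alpha g\|_2^2
=\int_\Omega\nabla\bu[\theta_1]:g\otimes g+\int_\Omega\theta_2\,\bu[f]\cdot g-\int_\Omega(w_1m_1-w_2m_2)\Lambda^{-2}f .
\]
Call the three integrals $I_1,I_2,I_3$.

By \eqref{A} with $s=\sigma-1$, we have $\|(\bu,w)[f]\|_{L^a_zH^{2/p-\sigma}}\le CX$. The product of functions in $H^{2/p-\sigma}$ and $H^\sigma$ lies in $L^{p'}$. Hence
\begin{equation}\label{I2}
|I_2|\le C\|\theta_2\|_pX^2 .
\end{equation}
By \eqref{B}, $w_1$ is bounded in $L^\infty_zH^{1-\sigma}$, because $2-3/p>1-\sigma$. Therefore $\overline{fw_1}$, $\overline{\theta_2w[f]}$ and $w[f]m_2$ all have $L^2$ norm at most $CX$. The first two control $m_1-m_2$, and so
\begin{equation}\label{I3}
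|I_3|\le CXy^{1/2}.
\end{equation}

\emph{The case $\alpha>0$.} Since $0<\sigma<2/p$, Bony's decomposition \cite[Ch.~2]{BCD} gives the two-dimensional product law $H^\sigma\cdot H^\sigma\subset B^{2\sigma-2/p}_{p',1}$. Here $2\sigma-2/p=3/p-1$, so \eqref{B} yields
\begin{equation}\label{I1}
|I_1|\le C\|\theta_1\|_pX^2 .
\end{equation}
Split the datum and the source $w_im_i\in L^1(0,T;L^p)$ into a bounded part and a small part. By Lemma \ref{lin}, each $\theta_i$ is the sum of a bounded function and a function of norm at most $\epsilon$ in $L^\infty(0,T;L^p)$. We apply \eqref{I2} and \eqref{I1} to the small parts. The bounded parts contribute at most $C_\epsilon y$, by \eqref{lip} and $\|\bu[f]\|_2\le C\|g\|_2$. For small $\epsilon$ the diffusion absorbs the terms containing $X$. Thus $y'\le Cy$, and $y=0$.

\emph{The case $\alpha=0$.} Now $p=5$ and $X^2=y$. By \eqref{B} and Bernstein's inequality,
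\[
\|\Delta_j\nabla\bu_1\|_\infty\le C,\qquad\|\Delta_j\nabla\bu_1\|_{L^\infty_zL^5}\le C2^{-2j/5}.
\]
As $g$ is bounded in $L^2_zL^{5/2}$, we get $|I_1|\le CJy+C2^{-2J/5}$ for every $J\ge1$. Together with \eqref{I2} and \eqref{I3}, this gives $y'\le Cy\log(e+1/y)$. Osgood's lemma shows that $y=0$.

Finally, let $\theta_n$ be as in the theorem. By subsection \ref{comp} and uniqueness, $\theta_n(t_n)\rightharpoonup\theta(t)$ whenever $t_n\to t$. The energy equalities and the lower semicontinuity of the dissipation give $\limsup\|\theta_n(t_n)\|_2\le\|\theta(t)\|_2$. Hence the convergence is strong and uniform in time. \qed

\section{Non-uniqueness with weak diffusion}\label{s5}

We prove Theorem \ref{T3} for $0<\alpha<3/4$. Put $\beta=1+2\alpha$ and $\ell=t^{1/(2\alpha)}$. Fix $p\in(2,p_\alpha)$ so close to $p_\alpha$ that $\gamma=(5/p-\beta)/(2\alpha)$ lies in $(0,1)$. The rescaling
\[
\cD_tf(x,z)=\ell^\beta f(\ell x,\ell^3z)\qquad\text{satisfies}\qquad\|\cD_tf\|_p=t^{-\gamma}\|f\|_p .
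\]
In this section all temperatures are even in $x$.

\subsection{A self-similar solution}
Let $F\ne0$ be a real radial function with $\hat F\in C_c^\infty(\R^2\setminus\{0\})$. For large constants $Z$ and $a$, to be chosen, set
\[
\Theta(t)=a\,e^{-\kappa t\Lambda^{2\alpha}}\big[s^{-\beta}F(x/s)\big],\qquad s=|z/Z|^{1/3}.
\]
Then $\cD_t\Theta(t)=\Theta(1)$. Because of the support of $\hat F$, for every large $M$,
\begin{equation}\label{Th}
|\nabla^j\Theta(t)|\le Cs^{-\beta-j}\langle\ell/s\rangle^{-M}\langle x/s\rangle^{-M}\le C(\varrho+\ell)^{-\beta-j}.
\end{equation}

For even functions that decay slowly, we define $\bv[f]$ by $\nabla\bv[f]=\nabla\cK*f$ and $\bv[f](0,z)=0$. This agrees with $\cK*f$ when the latter converges. Let $1/p^*=1/p-1/5$. The Hardy and weak Young inequalities give
\[
\|r^{-1}\bv[f]\|_{p^*}\le C\|\nabla\bv[f]\|_{p^*}\le C\|f\|_p .
\]
Since $\beta>1$, \eqref{Th} gives $\|r\nabla\Theta(t)\|_5\le C/t$. Thus
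\begin{equation}\label{cpt}
\|\bv[f]\cdot\nabla\Theta(t)\|_p\le Ct^{-1}\|f\|_p .
\end{equation}
The operator in \eqref{cpt} is compact. Indeed, $\nabla\cK$ is locally integrable and belongs to $L^{p'}$ at infinity, so $\bv[\cdot]$ is compact from $L^p$ to $L^p_{loc}$, while the tail of $r\nabla\Theta$ is small in $L^5$.

The field $\bv[\Theta(t)]$ is azimuthal and has bounded gradient. The linearized equation is
\begin{equation}\label{le}
f_t+\bv[\Theta]\cdot\nabla f+\kappa\Lambda^{2\alpha}f=-\bv[f]\cdot\nabla\Theta\quad\text{on }\R^3.
\end{equation}
By Lemma \ref{lin} and self-similarity, $\cD_tf(t)=e^{(\log t)\mathcal M}f(1)$ defines a semigroup on the even functions in $L^p(\R^3)$. Without the right side of \eqref{le} it would be a contraction semigroup, so (S1) applies to $\mathcal M$.

\subsection{Linear instability}

\begin{lemma}\label{unst}
For suitable $Z$ and $a$, the operator $\mathcal M$ has an eigenvalue with positive real part.
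\end{lemma}

\begin{proof}
We work on mode $2$. First take $a=1$ and consider $\cL=2(i\Gamma+bA)$ for the profile $\Theta(1)$. Here $b=b(r,z/Z)$, where $b(r,\zeta)\not\equiv0$ is continuous, independent of $Z$, and
\begin{equation}\label{bb}
|b(r,\zeta)|\le C(1+r+|\zeta|^{1/3})^{-2-\beta}.
\end{equation}
In this proof constants do not depend on $Z$. We show that the eigenvalues of $\cL$ cannot all be imaginary by computing the sum of their sixth powers.

\emph{Step 1: bounds.} The horizontal Fourier transform of $\Theta(1)$ has the form $e^{-\kappa|k|^{2\alpha}}|k|^{\beta-2}F_1(|k|^3z/Z)$ with $F_1\in C_c^\infty$. The transform of its stream function is obtained by applying $-\partial_z(|k|^6-\partial_z^2)^{-1}$. Hence
\[
\|\Gamma\|_\infty\le\frac CZ\int_{\R^2}|k|^{\beta-3}e^{-\kappa|k|^{2\alpha}}dk=:\epsilon=O(1/Z).
\]
Let $S=\operatorname{sgn}(b)|b|^{1/2}A|b|^{1/2}$ on $L^2$. Lemma \ref{hardy} and \eqref{bb} give $\|S\|\le C$. In the Hilbert--Schmidt integral we may assume $|z'|\ge|z|$, by symmetry. Using $\int\mathcal P(x,z)^2dz\le C/|x|$, we find
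\begin{align*}
\|S\|_{HS}^2&\le CZ\iiint\frac{|b(|x|,\zeta)|\,dy\,dx\,d\zeta}{|x-y|(1+|y|+|\zeta|^{1/3})^{2+\beta}}\\
&\le CZ\int\langle\zeta\rangle^{-(1+2\beta)/3}d\zeta\le CZ .
\end{align*}

\emph{Step 2: $\re\tr S^6\ge cZ$ for large $Z$.} Let $\tilde b$ be $b$ multiplied by a continuous, compactly supported cutoff in $(r,\zeta)$, and let $\tilde S$ be the corresponding operator. Since $r^3b\to0$ at infinity, Lemma \ref{hardy} shows that $\|S-\tilde S\|\to0$ as the cutoff is removed, uniformly in $Z$. By Step 1, the same is true of $Z^{-1}|\tr S^6-\tr\tilde S^6|$.

Write $\tr\tilde S^6$ as an integral over six heights, and substitute $z_1=Z\zeta$. The right side of \eqref{HS} belongs to $L^1\cap L^2$, so dominated convergence gives
\[
\lim_{Z\to\infty}Z^{-1}\tr\tilde S^6=\frac1{2\pi}\iint\tr\big(|A(\xi)|^{1/2}\,\tilde b(\cdot,\zeta)\,|A(\xi)|^{1/2}\big)^6\,d\zeta\,d\xi .
\]
The operator in parentheses is self-adjoint, so the integrand is at least the sixth power of its norm. By Fatou's lemma, the integral stays above a positive constant as the cutoff is removed.

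\emph{Step 3: an unstable eigenvalue of $\cL$.} Consider the regularized determinant
\[
d(\lambda)=\operatorname{det}_2\big(I-(\lambda-i\Gamma)^{-1}S\big).
\]
It is analytic for $|\lambda|>\epsilon$, and $d(\infty)=1$. Recall from \cite[Ch.~9]{Si} that $|\det_2(I-B)|\le\exp(\frac12\|B\|_{HS}^2)$, and that $\log\det_2(I-B)=-\sum_{n\ge2}\tr B^n/n$ for $\|B\|<1$.

Let $\lambda_i$ be the zeros of $d$ in $|\lambda|\ge4\epsilon$, and put $d_1=d/\prod(1-\lambda_i/\lambda)$. On $|\lambda|=2\epsilon$ we have $|d_1|\le|d|\le\exp(CZ\epsilon^{-2})$. By the maximum principle, this bound for $d_1$ holds on $|\lambda|\ge2\epsilon$. The Borel--Carath\'eodory inequality on $|\lambda|>4\epsilon$ shows that the coefficient of $\lambda^{-6}$ in $\log d_1$ is $O(Z\epsilon^4)$. By the series above, this coefficient equals
\[
\tfrac16\Big(\sum\lambda_i^6-\tr S^6\Big)+O(\epsilon Z).
\]
Hence $\re\sum\lambda_i^6>0$ for large $Z$, and some $\lambda_i$ is not purely imaginary. Fix such a $Z$.

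Conjugating the radial profile changes the signs of both $i\Gamma$ and $S$. The zeros are therefore symmetric about the imaginary axis, and $(i\Gamma+S)g=\lambda g$ for some $g\ne0$ with $\re\lambda>0$. The function $f=|b|^{1/2}g\in L^2$ is nonzero and satisfies $2(\lambda-i\Gamma)f=bx\cdot\bv[f]$. By \eqref{ker}, $\bv[f]\in L^{10}$. Thus $f\in L^2\cap L^{10}\subset L^p$, and $\cL f=2\lambda f$.

\emph{Step 4: large amplitude.} On mode $2$ we have $a^{-1}\mathcal M=a^{-1}\mathcal B+2i\Gamma+2bA$. Here $\mathcal B$ generates the rescaled fractional heat semigroup, which is a contraction semigroup independent of $a$. For $\re\lambda>0$, the resolvents $(\lambda-2i\Gamma-a^{-1}\mathcal B)^{-1}$ are bounded by $1/\re\lambda$. As $a\to\infty$, they converge to $(\lambda-2i\Gamma)^{-1}$ on the dense set $(\lambda-2i\Gamma)D(\mathcal B)$, hence strongly. Their products with the compact operator $2bA$ converge in norm, locally uniformly in $\lambda$. By (S2), the unstable eigenvalue persists for large $a$.
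\end{proof}

Choose $\nu\in(0,1-\gamma)$ such that $\mathcal M$ has eigenvalues to the right of the line $\re\lambda=\nu$ and none on it. Let $P\ne0$ be the projection in (S1), acting on real functions. Choose a space $Y$ of even $C_c^\infty$ functions such that $P\colon Y\to\Ran P$ is bijective.

\subsection{Construction of the solutions}
Let $\tilde\Theta(t)$ be the horizontal periodization of $\Theta(t)$, for $|z|\le\pi$. It has zero horizontal mean and solves $\tilde\Theta_t+\kappa\Lambda^{2\alpha}\tilde\Theta=0$ on $\Omega$. By \eqref{Th}, $\tilde\Theta-\Theta$ and its gradient are bounded on $\Omega$, uniformly in $t$. Our datum is
\[
\theta_0=\tilde\Theta(0)=O(\varrho^{-\beta}).
\]
It belongs to $L^q(\Omega)$ for all $q<p_\alpha$. For $t\le1$, estimate \eqref{cpt} holds on $\Omega$ with $\bu[f]$ and $\tilde\Theta$, by the same proof.

The error $\bu[\tilde\Theta]\cdot\nabla\tilde\Theta$ is bounded in $L^p$, uniformly in $t\le1$. This is clear away from the origin. Let $\chi$ be the indicator of a small cylinder centred at the origin. Near the origin, $\bu[\tilde\Theta]-\bv[\chi\Theta]$ is odd in $x$ and has bounded gradient, so it is $O(r)$. The field $\bv[\chi\Theta]$ is bounded in $L^p(\Omega)$ and orthogonal to $\nabla\Theta$. So the error is $O(|\bv[\chi\Theta]|+\varrho^{-\beta})$, as required.

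By \eqref{B} and \eqref{mb}, $\|wm\|_p\le C\|\theta\|_p^3$. Thus, if $\theta$ is a solution and $f=\theta-\tilde\Theta$ satisfies $\|f\|_p\le1$, then
\begin{equation}\label{fe}
f_t+\bu[\theta]\cdot\nabla f+\kappa\Lambda^{2\alpha}f=-\bu[f]\cdot\nabla\tilde\Theta+h,\qquad\|h\|_p\le C .
\end{equation}
We extend $f$ by zero outside $\Omega$ and put $g(t)=t^{-\nu}\cD_tf(t)$.

\begin{lemma}\label{apr}
There is $\delta>0$ with the following property. Let $\theta$ be an even weak solution on $[t_1,t_2]$, where $0<t_1\le t_2\le\delta$. If $g(t_1)\in Y$ and $\|Pg(t_2)\|_p\le\delta$, then $\max_{[t_1,t_2]}\|g\|_p\ne1$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such solutions with $\delta\to0$, for which the maximum equals $1$ and is attained at times $\tau_n\to0$. Put $f_n(s)=\tau_n^{-\nu}\cD_{\tau_n}f(\tau_ns)$ on the corresponding interval $[s_n,s_n']\ni1$. Then $\|f_n(s)\|_p\le s^{\nu+\gamma}$, with equality at $s=1$. Let $\bu_n[\cdot]$ and $\Theta_n$ be the velocity operator and the rescaled $\tilde\Theta$ on the dilated torus. By \eqref{fe} and \eqref{Lp},
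\begin{equation}\label{contra}
1\le\|f_n(s_n)\|_p+\int_{s_n}^1\|\bu_n[f_n]\cdot\nabla\Theta_n\|_p\,ds+C\tau_n^{1-\gamma-\nu}.
\end{equation}
By \eqref{cpt}, the integrand is at most $Cs^{\nu+\gamma-1}$.

Pass to a subsequence such that $s_n\to s_-\ge0$ and $s_n'\to s_+\le\infty$. Using \eqref{fe}, we may also assume that $f_n(s)\rightharpoonup f_\infty(s)$ in $L^p(\R^3)$, locally uniformly in $s$. Write $\ell_n=\tau_n^{1/(2\alpha)}$. On bounded sets, the periodic correction to the kernel contributes $O(\ell_n^{5/p-1})$ to $\nabla\bu_n[f_n]$ and $O(\ell_n^{\beta-1})$ to $\nabla\bu_n[\Theta_n]$. Hence $\bu_n[\Theta_n]\to\bv[\Theta]$ locally uniformly. By the argument following \eqref{cpt}, also
\[
\bu_n[f_n]\cdot\nabla\Theta_n\to\bv[f_\infty]\cdot\nabla\Theta\quad\text{strongly in $L^p$, for each $s$.}
\]
The quadratic term $\tau_n^\nu\bu_n[f_n]f_n$ tends to zero in $L^1_{loc}$. The periodic $\Lambda^{2\alpha}$ of a test function converges in $L^{p'}$ to its counterpart on $\R^3$. Therefore $f_\infty$ solves \eqref{le}.

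Thus $g_\infty(s)=\cD_sf_\infty(s)$ is an orbit of the semigroup, and $\|g_\infty(s)\|_p\le s^\nu$. We have $Pg_\infty=0$. This follows from the condition at $t_2$ if $s_+<\infty$, and from the growth bound if $s_+=\infty$.

If $s_->0$, then $g_\infty(s_-)\in Y$, so $g_\infty=0$. If $s_-=0$, then (S1) gives $\|g_\infty(s)\|_p\le C(s/s')^{\nu'}(s')^\nu$, which tends to zero as $s'\to0$. So again $g_\infty=0$. In both cases $\|f_n(s_n)\|_p\to0$; in the first case this uses $\dim Y<\infty$. The right side of \eqref{contra} therefore tends to zero, a contradiction.
\end{proof}

Fix $t_2<\min\{\delta,T\}$, so small that the functions in $\cD_{t_2}^{-1}Y$ are supported inside $\Omega$. For $0<t_1\le t_2$ and $y\in Y$, let $\theta$ be the solution starting at time $t_1$ with $g(t_1)=y$. Its initial value is bounded. By Theorems \ref{T1} and \ref{T2}, $\theta$ is unique and even, and it depends continuously on $(t_1,y)$ in $L^p$, uniformly in time. Hence
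\[
\mathcal U=\Big\{(t_1,y):\max_{[t_1,t_2]}\|g\|_p<1\Big\}
\]
is bounded and relatively open in $(0,t_2]\times Y$.

Fix $e\in\Ran P$ with $\|e\|_p\le\delta$ and $\|(P|_Y)^{-1}e\|_p<1$. By Lemma \ref{apr}, the continuous map $(t_1,y)\mapsto Pg(t_2)$ omits the value $e$ on the relative boundary of $\mathcal U$. At $t_1=t_2$ it equals $P|_Y$, which has Brouwer degree $\pm1$ at $e$. By homotopy invariance, for each $t_1$ there is a solution with $Pg(t_2)=e$ and $\|\theta-\tilde\Theta\|_p\le t^{\nu+\gamma}$ on $[t_1,t_2]$.

Let $t_1\to0$. Then $\theta(t_1)\to\theta_0$ in $L^p$, and subsection \ref{comp} gives a weak solution on $[0,T]$ with datum $\theta_0$ and $Pg(t_2)=e$. Different values of $e$ give different solutions. \qed

\section{Non-uniqueness without diffusion}\label{s6}

We prove Theorem \ref{T3} for $\kappa=\alpha=0$. The \emph{dipole} of a function $f$ is $Df=\int xf\,dx\,dz$, and we identify $\R^2$ with $\mathbb C$. At a distance, a perturbation with dipole $d$ generates the velocity $-(d\cdot\nabla)\cK$. Since $x\cdot\cK=0$, this velocity forces a radial profile by
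\begin{equation}\label{force}
-b\,x\cdot(d\cdot\nabla)\cK=b\,d\cdot\cK .
\end{equation}
We need a column whose fastest growing mode has a dipole and is excited by \eqref{force}.

\subsection{An unstable column}

\begin{proposition}\label{col}
There is a compactly supported profile $G(r,z)$, even in $z$, whose function $b$ is of class $C^2$ and supported in a set $\{r_1\le r\le r_2,\ |z|\le H\}$ with $r_1>0$, such that the following holds on $C(\Sigma)$, where $\Sigma=\{r_1/2\le r\le2r_2,\ |z|\le H\}$.
\begin{enumerate}
\item[(i)] $e^{\tau\cL}=e^\tau P+O(e^{\nu\tau})$, with $\nu<1$ and $P$ a projection of rank two. Functions in $\Ran P$ are $C^1$ in $x$ and are supported in $\operatorname{supp}b$.
\item[(ii)] $D\colon\Ran P\to\mathbb C$ is bijective.
\item[(iii)] There is a complex number $\mathsf c\ne0$ such that $DP(b\,d\cdot\cK)=\mathsf c\,d$ for all $d$.
\end{enumerate}
\end{proposition}

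\begin{proof}
In Steps 1--3 we work on mode $1$ of $L^2(\{r_1\le r\le r_2\})$ with the operator $M=i\Gamma+\sqrt b\,A\sqrt b$. By \eqref{Lj}, $\cL\sqrt b=\sqrt b\,M$.

\emph{Step 1: a column independent of $z$.} For $\psi=re^{-r^2/2}e^{-i\varphi}$ one has $\int r^{-3}|\psi|^2=\pi^{3/2}$, $\|\psi\|_2^2=\pi$ and $\|\Lambda^3\psi\|_2^2=24\pi$. Hence
\[
Q(r^{-3},\sqrt{24},\psi)=\sqrt{\pi/96}>1/6 .
\]
So there is a smooth $b_*\ge0$, supported in some interval $[r_1,r_2]$, with $\max r^3b_*<1$ and $\sup_{\xi,\psi}Q(b_*,\xi,\psi)>1/6$. The function $\zeta\mapsto\sup Q((1+\zeta)b_*,\xi,\psi)$ is convex and continuous on $C^2[r_1,r_2]$. By Mazur's theorem it is G\^ateaux differentiable at some arbitrarily small $\zeta$. Put
\[
b_0=(1+\zeta)b_*,\qquad S_0=\sqrt{b_0}\,A\sqrt{b_0}.
\]

Let $\gamma(\xi)$, $\xi>0$, be the largest eigenvalue of the compact operator $S_0(\xi)$. It is $O(1/\xi)$ at infinity. It is $O(\xi^{1/3})$ at zero, because the Fourier transform of $\sqrt{b_0}\,g$ is $O(|k|\,\|g\|_2)$ on mode $1$. So it attains a maximum $\gamma>1/6$. By Lemma \ref{hardy}, $S_0(\xi)$ has at most one eigenvalue above $1/6$, counted with multiplicity.

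The maximum is attained at only one point. Indeed, suppose that $\xi_1\ne\xi_2$ are maximum points, with maximizers $\psi_1,\psi_2$ of $Q$. Take their radial profiles real, and normalize them by $\int b_0|\psi_i|^2=1$. Differentiability forces $b_0|\psi_1|^2=b_0|\psi_2|^2$. Hence $\psi_1=\pm\psi_2$ locally on $\{b_0\psi_1\ne0\}$. Subtracting the equations
\[
\gamma(\xi_i^2-\Delta^3)\psi_i=\xi_ib_0\psi_i
\]
gives $b_0=\gamma(\xi_1+\xi_2)$ on that set. The set is dense in $\{b_0>0\}$, since $\psi_1$ solves a linear ordinary differential equation in $r$. So the continuous function $b_0$ takes exactly two values, which is impossible.

Let $\xi_0$ be the maximum point and $e_0(x)$ a unit eigenvector with real profile. Put $\psi_0=A(\xi_0)\sqrt{b_0}\,e_0$ and $e=e_0e^{i\xi_0z}$. Lemma \ref{hardy} gives $\nabla\psi_0(0)\ne0$. By analyticity of a simple eigenvalue, $\gamma-\gamma(\xi)\sim c(\xi-\xi_0)^{2n}$ for some $c>0$ and $n\ge1$.

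\emph{Step 2: an isolated eigenvalue.} Let $\chi=\chi_1(r)\chi_2(z)\ge0$ be smooth and compactly supported. We take $\chi_2$ even with $\hat\chi_2(\xi_0)\ne0$. We take $\chi_1\not\equiv0$ supported in an interval where $b_0e_0$ does not vanish. For small $\mu>0$ put $b=b_0(1+\mu\chi)\le r^{-3}$.

The part of the profile that is independent of $z$ generates no horizontal velocity. Thus $\Gamma=\mu\Gamma_1$, where $\Gamma_1x=iA(b_0\chi x)$ and $\Gamma_1$ is odd in $z$. Let $\varpi=\langle z\rangle^{-2/3}\in L^2(\R)$. By \eqref{ker} and oddness in $x$, we have $|\Gamma_1|+|\cK|\le C\varpi^2$ for $r_1\le r\le r_2$. Moreover,
\[
\lambda-M=\sqrt{1+\mu\chi}\,(\lambda-S_0-\mu W)\sqrt{1+\mu\chi},\qquad W=\frac{\lambda\chi+i\Gamma_1}{1+\mu\chi}.
\]
Write $\lambda=\gamma+\epsilon$. Spectral points of $M$ with $\re\epsilon>0$ satisfy $|\epsilon|\le C\mu$. With their multiplicities, they are the points where $I-B$ is not invertible, for
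\[
B=\mu\,\varpi(\lambda-S_0)^{-1}\varpi\cdot\varpi^{-2}W .
\]

Up to a bounded operator, $(\lambda-S_0)^{-1}$ is the contribution of the eigenvalue $\gamma(\xi)$ for $\xi$ near $\xi_0$. The corresponding generalized eigenfunction, multiplied by $\varpi$, is continuous in $\xi$ with values in $L^2$. Rescaling $\xi-\xi_0$ by $|\epsilon|^{1/2n}$ gives
\[
\varpi(\lambda-S_0)^{-1}\varpi=c'\epsilon^{-\vartheta}\big(\langle\cdot,\varpi e\rangle\varpi e+o(1)\big),\qquad\vartheta=1-\tfrac1{2n},\quad c'>0,
\]
in operator norm, as $\epsilon\to0$ with $\re\epsilon>0$. Since $\Gamma_1$ is odd, $\int W|e|^2\to c''=\gamma\int\chi|e|^2>0$.

Put $\epsilon_\mu=(c'c''\mu)^{1/\vartheta}$. Then $B=(\epsilon/\epsilon_\mu)^{-\vartheta}(\Pi+o(1))$ as $\mu\to0$, where $\Pi$ is a rank-one projection onto the span of $\varpi e$. By (S2), the spectrum of $M$ in $\re\lambda\ge\gamma+\epsilon_\mu/2$ is a single simple eigenvalue $\gamma+\epsilon_\mu(1+o(1))$. Its eigenvector $g$, suitably normalized, satisfies $\varpi g\to\varpi e$ in $L^2$. The same holds for the eigenvector $g^\dagger$ of $M^*$, which differs from $M$ only in the sign of $\Gamma$. Therefore, as $\mu\to0$,
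\begin{align*}
\mu^{-1}\int\Gamma\sqrt b\,g\,x&\to\int\Gamma_1\sqrt{b_0}\,e\,x=-i\gamma\int\chi\sqrt{b_0}\,e\,x\ne0,\\
\int\sqrt b\,g^\dagger\cK&\to\bv[\sqrt{b_0}\,e](0)=-i\nabla^\perp\psi_0(0)\ne0 .
\end{align*}
The first identity uses $\Gamma_1x=iA(b_0\chi x)$, the oddness of the kernel of $A$, and $S_0e=\gamma e$. We fix $\mu$ so small that
\begin{equation}\label{nd}
\int\Gamma\sqrt b\,g\,x\ne0,\qquad\int\sqrt b\,g^\dagger\cK\ne0 .
\end{equation}

\emph{Step 3: finite height.} Let $0\le h\le1$ be smooth, even, supported in $[-1,1]$, and equal to $1$ near $0$. Put $h_H=h(z/H)$ and $b_H=h_H^2b$, with the associated $\Gamma_H$ and $M_H$. For large $H$, the difference $\Gamma_H-\Gamma$ is the convolution in $z$ of $h_H^2$ with an odd kernel that is $O(\langle z\rangle^{-4/3})$. Hence
\begin{equation}\label{GH}
|\Gamma_H-\Gamma|\le CH^{-1/3}\langle z/H\rangle^{-4/3},\qquad
\|\langle z\rangle^{-1/4}(\Gamma_H-\Gamma)\|_2\le CH^{-1/12}.
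\end{equation}

Write $M_H=N_H+C_H$, where $N_H=i\Gamma_H+h_HS_0h_H$ and $C_H=h_H(\sqrt b\,A\sqrt b-S_0)h_H$. The numerical range of $N_H$ lies in $\re\lambda\le\gamma$, and $N_H$ and $N_H^*$ converge strongly as $H\to\infty$. The operators $C_H$ are compact and converge in norm, since $\chi$ has compact support. So $(\lambda-N_H)^{-1}C_H$ converges in norm, locally uniformly in $\re\lambda>\gamma$. By (S2), for large $H$ the operator $M_H$ has exactly one eigenvalue $\lambda_H$ in $\re\lambda\ge\gamma+\epsilon_\mu/2$. It is simple, and the eigenvectors $g_H,g_H^\dagger$ converge in $L^2$ to $g,g^\dagger$. It is real, because $M_H$ commutes with complex conjugation combined with $(\varphi,z)\mapsto(-\varphi,-z)$.

To preserve \eqref{nd} we need a weighted bound. Let $\omega$ be a bounded truncation of $\langle z/R\rangle^{1/4}$. Then $|\omega(z)/\omega(z')-1|\le(|z-z'|/R)^{1/4}$, so \eqref{HS} gives $\|\omega S_0\omega^{-1}-S_0\|\le CR^{-1/4}$. From $(\lambda_H-N_H)g_H=C_Hg_H$ we get
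\[
(\lambda_H-\gamma-CR^{-1/4})\|\omega g_H\|_2\le\|\omega C_Hg_H\|_2\le C .
\]
Taking $R$ large shows that $\langle z\rangle^{1/4}g_H$ is bounded in $L^2$. With \eqref{GH}, it follows that \eqref{nd} holds for $b_H$ when $H$ is large. Fix such an $H$ and drop the subscript.

\emph{Step 4: conclusion.} On $C(\Sigma)$, the operator $\cL$ is a compact perturbation of $-\Gamma\partial_\varphi$, so (S1) applies. Its generalized eigenspaces with $\re\lambda>0$ split into modes. By \eqref{Lj}, their elements are divisible by $b$, so division by $\sqrt b$ gives generalized eigenvectors of $j(i\Gamma+\sqrt b\,A\sqrt b)$ in $L^2$. There are none for $j=0$. For $|j|\ge2$, Lemma \ref{hardy} gives $\re\lambda\le1/6<\gamma$. The modes $\pm1$ are conjugate.

Conversely, $\phi=\sqrt b\,g$ satisfies $\phi=(\lambda-i\Gamma)^{-1}bx\cdot\bv[\phi]$. Since $\cK\in L^{3/2}_{loc}$, the function $\phi$ lies in $L^6$, then in $L^\infty$, and then is $C^1$ in $x$. Dividing $G$ by $\lambda$ gives (i).

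As $\cK$ is even in $(x,z)$, we have $\int G\,\bv[f]=\int fU$. Hence $D\cL f=2\int\Gamma x^\perp f$, and the first condition in \eqref{nd} gives (ii). The second condition says that $P(b\,d\cdot\cK)\ne0$ for some $d$. The map $d\mapsto DP(b\,d\cdot\cK)$ commutes with rotations, so (iii) follows.
\end{proof}

\subsection{Nested columns}
From now on $C$ depends only on $G$ and $\Omega$. We choose, in this order, $C_0$ large, $\delta$ small, $\eta$ small, an integer $J$ large, $n_0$ large, $\lambda_0$ large, and $\ell_0$ small. The symbol $o(1)$ refers to $n_0\to\infty$ and is uniform in all indices. Set
\begin{gather*}
K=1+\eta,\qquad B=7K/\eta,\qquad q_n=(n+n_0)^{-1},\qquad R_n=\log(1/q_n),\\
\lambda_n=K^n\lambda_0,\qquad\ell_{n+1}=q_n\ell_n,\qquad\varepsilon_n=Kq_n^5 .
\end{gather*}
We take $\lambda_0$ so large that $BR_n\le\lambda_nT$ for all $n$. Define
\[
\cS_nf(x,z)=\lambda_n\ell_n^{-1}f(x/\ell_n,z/\ell_n^3),\qquad\theta_0=\sum_{n\ge0}\cS_nG .
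\]
Since $\|\cS_nG\|_p=\lambda_n\ell_n^{5/p-1}\|G\|_p$, the datum $\theta_0$ lies in $L^p$ for every $p<5$.

Column $n$ has growth rate $\lambda_n$. We can follow its perturbation only until it reaches size $\delta$. However, consecutive rates are almost equal. As a result, the signal sent to column $n-1$ before that time has size $\delta/\eta$, while everything sent afterwards has size $O(1)$ in the same units.

\subsubsection{Approximate data}
Let $\phi\in\Ran P$ satisfy $D\phi=1$. Fix $N$, and let $\theta$ be the solution with the bounded datum
\begin{equation}\label{seed}
\sum_{n\le N}\cS_nG+\delta q_N\cS_N\phi .
\end{equation}
Write $\theta=\sum_{n\le N}\theta^{n}+\theta^*$. Here $\theta^n$ is the $n$-th column transported by $\bu$, with the last term of \eqref{seed} included in $\theta^N$. The remainder $\theta^*$ starts from zero and carries the source $-wm$.

Transport preserves the Lebesgue norms in each horizontal plane. Thus
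\[
\|\theta^n\|_\infty\le C\lambda_n/\ell_n,\qquad\|\theta^n\|_{L^\infty_zL^1}\le C\lambda_n\ell_n,\qquad\|\theta^n\|_1\le C\lambda_n\ell_n^4 .
\]
By \eqref{ker}, the velocities generated by $\theta^n$ are bounded by $C\lambda_n\ell_n$. It follows that $\|wm\|_\infty=O((\ell_0+\|\theta^*\|_\infty)^3)$ as $\ell_0\to0$, uniformly in $N$. Hence $\|\theta^*\|_\infty=O(\ell_0^3)$ on $[0,T]$, and all columns stay within distance $O(\ell_0)$ of the origin. Near the origin,
\[
\bu=\sum_n\bv[\theta^n]+\mathbf e,
\]
and the left side of \eqref{lip} for $\mathbf e$ is at most some number $\sigma=O(\ell_0^3)$. Since $\lambda_n$ grows exponentially, we can take $\ell_0$ so small that
\begin{equation}\label{sig}
\sigma/\lambda_n\le\delta q_n^{B+J+1}\quad\text{for all }n .
\end{equation}

\subsubsection{Moving frames}
Let $\bu_{<k}=\mathbf e+\sum_{i<k}\bv[\theta^i]$. Define the centre of column $k$ by $c_k'=\bu_{<k}(c_k,0)$ and $c_k(0)=0$. Define $f_k$, $o_k$ and $y_k$ by
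\[
\theta^k(c_k+\cdot)=\cS_k(G+f_k),\quad o_k=\frac{c_{k+1}-c_k}{\ell_k},\quad y_k=\|f_k\|_\infty+\|\nabla f_k\|_\infty+|o_k| .
\]
In the variables of $f_k$,
\begin{equation}\label{fk}
\lambda_k^{-1}\partial_tf_k=\cL f_k+bx\cdot V_k-(\bv[f_k]+V_k)\cdot\nabla f_k,\qquad V_k=V_k^-+V_k^+ .
\end{equation}
Here $V_k^+$ is the rescaled velocity of the smaller columns $i>k$, and
\[
V_k^-(x,z)=\frac{\bu_{<k}(c_k+\ell_kx,\ell_k^3z)-\bu_{<k}(c_k,0)}{\lambda_k\ell_k}.
\]
Since $U$ is odd in $z$, we also have $\lambda_k^{-1}o_k'=(\bv[f_k]+V_k^-)(o_k,0)$.

The total perturbation of the columns $i\ge k$ is
\[
\mu_k=\cS_k^{-1}\sum_{k\le i\le N}\big(\theta^i(c_k+\cdot)-\cS_iG\big),\qquad\mu_{N+1}=0 .
\]
It has zero integral in each horizontal plane. Let $[\mu]$ be the supremum of $\int\mu\chi$ over bounded measurable $\chi$ that are $1$-Lipschitz in $x$. Then $|D\mu_k|\le[\mu_k]$.

Put $G_k^+=\cS_k^{-1}\sum_{k<i\le N}\cS_iG$. The difference $\mu_k-f_k$ is the sum of two terms. The first is a rescaled copy of $\mu_{k+1}$ centred at $o_k$, with dipole $\varepsilon_kD\mu_{k+1}$ and seminorm $\varepsilon_k[\mu_{k+1}]$. The second is $G_k^+(\cdot-o_k)-G_k^+$, with seminorm at most $Cq_k^4|o_k|$. Therefore
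\begin{equation}\label{rec}
[\mu_k-f_k]\le\varepsilon_k[\mu_{k+1}]+Cq_k^4y_k,\qquad V_k^+=\bv[G_k^+]+\bv[\mu_k-f_k].
\end{equation}

\subsection{Propagation of the perturbation}

\begin{lemma}\label{casc}
For each $n\le N$ there are $T_n\in[R_n,BR_n]$ and $d_n\in\mathbb C$, $|d_n|=1$, such that the following holds with $E_n(t)=\delta e^{\lambda_nt-T_n}$.
\begin{enumerate}
\item[(a)] For $\lambda_nt\le T_n$, the columns $k\ge n$ are supported in $|x-c_n|\le2r_2\ell_n$, and $[\mu_n]\le C_0^2E_n$.
\item[(b)] For $T_n-R_n\le\lambda_nt\le T_n$, we have $|D\mu_n-E_nd_n|\le E_n/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $n$, and write $\tau=\lambda_nt$ and $E=E_n$.

\emph{Step 1: choice of $T_n$.} For $n=N$ take $T_N=R_N$ and $d_N=1$, so that $f_N(0)=E(0)\phi$. In this case all terms below that involve column $n+1$ are absent.

For $n<N$ put $S=T_{n+1}/K$, so that $e^{-\tau}E_{n+1}=\delta e^{-S}e^{\eta(\tau-S)}$. By the induction hypothesis,
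\begin{align*}
\Big|\int_0^Se^{-\tau}D\mu_{n+1}\,d\tau\Big|&\ge\big(\tfrac34-o(1)\big)\,\delta\eta^{-1}e^{-S},\\
\int_0^Se^{-\tau}|D\mu_{n+1}|\,d\tau&\le\big(\tfrac54+o(1)\big)\,\delta\eta^{-1}e^{-S}.
\end{align*}
Define $T_n$ and $d_n$ by
\[
\delta e^{-T_n}d_n=\mathsf c\,\varepsilon_n\int_0^Se^{-\tau}D\mu_{n+1}\,d\tau .
\]
Then $\varepsilon_ne^{T_n-S}$ is comparable to $\eta$, and so $4R_n\le T_n-S\le6R_n$. Since $B-B/K=7$, it follows that $T_n\le BR_n$. The normalized signal $\mathsf j=\varepsilon_nD\mu_{n+1}/E$ satisfies
\begin{equation}\label{j1}
\mathsf c\int_0^S\mathsf j\,d\tau=d_n,\qquad\int_0^S|\mathsf j|\,d\tau\le C,\qquad
\frac{\varepsilon_n[\mu_{n+1}]}E\le CC_0^2\eta\quad(\tau\le S).
\end{equation}

Put $\omega_i=q_n^{\min\{i,J\}}$. We work on the largest interval $[0,\tau_*]\subset[0,T_n]$ on which
\begin{equation}\label{boot}
\operatorname{supp}f_k\subset\Sigma,\qquad y_k\le C_0\,\omega_{n-k}E\qquad\text{for all }k\le n .
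\end{equation}
We shall improve \eqref{boot} strictly, which shows that $\tau_*=T_n$.

\emph{Step 2: the field of the larger columns.} We claim that, for $k\le n+1$ and $|z|\le H$, the field $V_k^-$ is the sum of an azimuthal field with gradient $O(q_k)$ and a field $Y_k^-$ such that
\begin{equation}\label{out}
\frac{|Y_k^-|}{1+|x|}+|\nabla Y_k^-|\le F_k^-:=C\sum_{i<k}K^{i-k}y_i+\frac{C\sigma}{\lambda_k}.
\end{equation}
For the contributions of $\mathbf e$ and $f_i$, this follows from \eqref{lip}. For the profile of column $i$, note that $|\nabla U|+|\nabla^2U|\le C|z|$. If $c_k=c_i$, this profile contributes an azimuthal field with gradient $O((\ell_k/\ell_i)^3)$. In general there is an additional field, of size at most
\[
CK^{i-k}\frac{|c_k-c_i|}{\ell_i}\le CK^{i-k}\sum_{i\le l<k}\frac{\ell_l}{\ell_i}|o_l|
\]
together with its gradient. Summing over $i$ proves the claim.

\emph{Step 3: the smaller columns after time $S$.} In the variables of column $n+1$, the particles of the columns $k>n$ move with velocity $V_{n+1}^-+O(1)$. By \eqref{sig} and \eqref{boot}, the integral of $F_{n+1}^-+q_{n+1}$ in $\tau$ is at most $CC_0\delta+o(1)\le1$. By (a) and Gr\"onwall's inequality, these columns stay in $|x|\le C(1+\tau-S)$. Since $\|\mu_{n+1}\|_1\le C$, we obtain
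\begin{equation}\label{j2}
|\mathsf j|\le\frac{\varepsilon_n[\mu_{n+1}]}E\le\frac{C\eta}\delta(1+\tau-S)\,e^{S-\tau}\qquad(\tau\ge S).
\end{equation}
As $\eta$ is small, \eqref{j1} and \eqref{j2} give $\varepsilon_n[\mu_{n+1}]\le E$ throughout. Since $\varepsilon_{n-i}\omega_{i-1}\le\omega_i/2$, estimates \eqref{rec} and \eqref{boot} then yield
\begin{equation}\label{mu}
[\mu_k]\le CC_0\,\omega_{n-k}E\qquad(k\le n).
\end{equation}

\emph{Step 4: the field of the smaller columns.} In the variables of column $n$, the smaller columns lie in $|x|\le|o_n|+Cq_nT_n\le r_1/4$. By downward induction, in the variables of any column $k<n$ the smaller columns lie in $|x|\le|o_k|+2r_2q_k\le r_1/4$. They are thus separated from $\Sigma$.

By \eqref{ker} and \eqref{rec}, on $\Sigma$ the field $V_k^+$ is the sum of an azimuthal field of size $O(q_k)$ and the field $Y_k^+=\bv[\mu_k-f_k]$. Measuring sizes in the horizontal $C^1$ norm on $\Sigma$, we have
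\begin{equation}\label{in}
\|Y_k^+\|\le C\varepsilon_k[\mu_{k+1}]+Cq_ky_k .
\end{equation}
For $k=n$, expand the kernel about the origin. This gives
\[
\|Y_n^++E(\mathsf j\cdot\nabla)\cK\|\le C\varepsilon_n[\mu_{n+1}](|o_n|+q_nT_n)+Cq_ny_n .
\]
Combining this with \eqref{out}, \eqref{boot} and $q_nT_n^2=o(1)$, we obtain
\begin{equation}\label{main}
\|Y_n^++E(\mathsf j\cdot\nabla)\cK\|+F_n^-+(y_n+q_n)y_n\le CC_0^2E^2+o(1)E/T_n .
\end{equation}

\emph{Step 5: closing the estimate.} For $k\le n$ put
\[
h_k=F_k^-+\|Y_k^+\|+(y_k+q_k)y_k,\qquad
Z_k(t)=e^{\lambda_kt}y_k(0)+\int_0^t\lambda_ke^{\lambda_k(t-s)}h_k\,ds .
\]
Note that $\int_0^t\lambda_k(Z_k+h_k)\,ds\le Z_k$. Azimuthal fields do not contribute to $x\cdot V_k$. So \eqref{fk} and Proposition \ref{col}(i) give $\|f_k\|_\infty\le CZ_k$.

Next, differentiate \eqref{fk} and follow the characteristics. In the time variable $\lambda_kt$, the derivative of $\partial_\varphi f_k$ is $O(\|f_k\|_\infty+h_k)$. The derivative of $\partial_rf_k$ has the additional term $-\Gamma_r\partial_\varphi f_k$. Integrating these in turn, and then the equation for $o_k$, we find
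\begin{equation}\label{yZ}
y_k\le CZ_k .
\end{equation}

Let $k=n-i$ with $i\ge1$. By \eqref{sig}, the term $\sigma/\lambda_k$ contributes at most $C\sigma e^\tau/\lambda_n\le Cq_n\omega_iE$ to $Z_k$. By \eqref{boot}, \eqref{out}, \eqref{mu} and \eqref{in}, the rest of $h_k$ is at most
\[
CC_0\eta^{-1}q_n\,\omega_iE\quad(i<J),\qquad CC_0\eta^{-1}\omega_iE\quad(i\ge J).
\]
Also,
\[
\int_0^t\lambda_ke^{\lambda_k(t-s)}E(s)\,ds\le\frac{E(t)}{K^i-1}.
\]
So $y_k\le\frac12C_0\omega_iE$, provided that $J$ and then $n_0$ are large.

For $k=n$, estimates \eqref{j1}, \eqref{j2} and \eqref{main} give $Z_n\le(C+CC_0^2\delta+o(1))E$. Hence $y_n\le\frac12C_0E$, provided that $C_0$ is large and $\delta$ is small.

Finally, on $\Sigma$ the radial component of the velocity that transports $G+f_k$ is $O(Z_k+h_k)$. Its time integral is at most $CZ_k\le CC_0\delta<r_1/4$. Since $\nabla G=0$ outside $r_1\le r\le r_2$, the function $f_k$ vanishes outside the $r_1/4$-neighbourhood of that annulus. Thus \eqref{boot} is improved, and $\tau_*=T_n$. Assertion (a) follows from Step 4 and \eqref{mu}.

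\emph{Step 6: the dipole.} By \eqref{fk}, \eqref{force} and \eqref{main},
\[
f_n(\tau)=e^{\tau\cL}f_n(0)+\int_0^\tau e^{(\tau-s)\cL}\big(b\,\mathsf j(s)\cdot\cK\big)E(s)\,ds+\big(O(C_0^2\delta)+o(1)\big)E(\tau).
\]
For $n=N$ the first term equals $E\phi$, and (b) follows. For $n<N$ it vanishes, and Proposition \ref{col} gives
\[
Df_n/E=\mathsf c\int_0^\tau\mathsf j\,ds+O(\sup|\mathsf j|)+O(C_0^2\delta)+o(1).
\]
For $\tau\ge S$, we conclude from \eqref{rec}, \eqref{j1} and \eqref{j2} that
\[
|D\mu_n/E-d_n|\le C\big(C_0^2\delta+C_0^2\eta+\eta/\delta\big)+o(1)\le\tfrac14 .
\]
Since $T_n-R_n\ge S$, this proves (b).
\end{proof}

\subsection{Passage to the limit}
Let $\mathcal Q=\{r\le3r_2\ell_0,\ |z|\le H\ell_0^3\}$, and define
\[
\Phi(\theta)=\max_{0\le t\le T}\Big|\int_{\mathcal Q}x\,\theta(t)\,dx\,dz\Big| .
\]
Both $c_0$ and $\theta^*$ are $O(\ell_0^3)$. At $\lambda_0t=T_0$ the integral therefore equals $\lambda_0\ell_0^5D\mu_0+O(\ell_0^7)$. By Lemma \ref{casc}(b), for small $\ell_0$,
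\[
\Phi(\theta)\ge c_*:=\tfrac12\delta\lambda_0\ell_0^5\qquad\text{for every }N .
\]

Now multiply the last term of \eqref{seed} by $s\in[0,1]$. By Theorem \ref{T2}, $\Phi$ depends continuously on $s$. It vanishes at $s=0$, because the solution is then even in $x$. So for each $c\in[0,c_*]$ and each $N$, some value of $s$ gives a solution with $\Phi=c$.

As $N\to\infty$, the data of these solutions converge to $\theta_0$ in $L^2$. By subsection \ref{comp}, a subsequence converges weakly, uniformly in time, to a weak solution with datum $\theta_0$ and $\Phi=c$. This gives uncountably many solutions. Subtracting the horizontal mean of $\theta_0$ from all of them completes the proof of Theorem \ref{T3}. \qed

\end{document}
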